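\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Rigid reflections, shears and Kac--Moody algebras]{Rigid reflections, shears and Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.-H. Lee and K. Lee proved that, in a family of rank $3$ Coxeter groups, every rigid reflection comes from a reduced positive root of a rank $2$ Kac--Moody algebra. We give a short proof. A shear of the plane leaves the reflection of a curve unchanged, and this forces a minimal curve to define a root.
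\end{abstract}

\maketitle

\section{Introduction}

The real Schur roots of an acyclic quiver single out certain reflections in its Weyl group. K.-H. Lee and K. Lee \cite{LL1} proposed to describe these reflections by simple curves on a surface; for proofs, see Felikson and Tumarkin \cite{FT} in the $2$-complete case and Nguyen \cite{Ng} in general. The same curves define elements of any Coxeter group, which were named \emph{rigid reflections} in \cite{LL2}.

Throughout, $m\ge 2$ is an integer,
\[
W(m)=\langle s_1,s_2,s_3 \ :\ s_1^2=s_2^2=s_3^2=(s_1s_2)^m=(s_2s_3)^m=e\rangle ,
\]
and $\mathcal H(m)$ is the Kac--Moody algebra with Cartan matrix $\left(\begin{smallmatrix}2&-m\\-m&2\end{smallmatrix}\right)$. Its roots are written $[a,b]$ in the basis of simple roots, and the \emph{reduced positive roots} are those with $a,b$ positive and coprime. For such a pair, the segment from $(0,0)$ to $(a,b)$ defines a rigid reflection $s([a,b])\in W(m)$. Our purpose is to give a simpler proof of the main theorem of \cite{LL2}.

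\begin{thm}[Lee--Lee]\label{thm-in}
Every rigid reflection of $W(m)$ equals $s([a,b])$ for some reduced positive root $[a,b]$ of $\mathcal H(m)$.
\end{thm}

The proof in \cite{LL2} computes the reflections of all real roots using Dyck paths. It then locates $[a,b]$ between two consecutive real roots, moves the segment across lattice points counted by Pick's theorem, and verifies that the norm drops. Curves that spiral around their endpoints need a further case analysis. K.-H. Lee and Yu \cite{LY} later showed that the root in Theorem \ref{thm-in} is unique, relying on \cite{LL2} for its existence. Uniqueness is not discussed here.

We keep the spirals, and measure them in quarter turns. One shear identity then holds for every number of quarter turns. It gives two lower bounds for a minimal curve, and their product is the inequality that defines a root. No formulas for the real roots or their reflections are needed.

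Several ingredients have precedents. The description of a curve as a segment between two spirals is from \cite[Lemma 3.10]{LL2}. Special cases of the shear identity occur in the proof of that lemma and in \cite[Corollary 3.6]{LL2}, and the relation between spirals and the Weyl group of $\mathcal H(m)$ appears in \cite[Lemma 3.2(3)]{LL2}. None of these results is assumed. The shear is the $m$-th power of a Dehn twist, and its invariance is a form of the familiar fact that the $m$-th power of a Hurwitz move fixes a pair of involutions whose product has order $m$. The minimality argument is a version of Euclid's algorithm. We quote three standard facts: the description of the roots of $\mathcal H(m)$, the classification of simple arcs on a punctured torus, and the conjugacy criterion in a free product. The first two are also used in \cite{LL2}.

Section \ref{rigid} contains the definitions and the precise statement, and Section \ref{proof} contains the proof.

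\section{Rigid reflections and the main theorem}\label{rigid}

In rank $3$ the surface of \cite{LL2} is the torus $\Sigma=\R^2/\Z^2$, and we work in its universal cover. Triangulate $\R^2$ by the lines $y\in\Z$, $x+y\in\Z$ and $x\in\Z$, and label the edges on these lines $1$, $2$ and $3$, respectively. For $v\in\Z^2$, the half turn $p\mapsto v-p$ preserves the labels.

Put $X=\R^2\setminus\Z^2$ and $U=\langle s_1,s_2,s_3: s_1^2=s_2^2=s_3^2=e\rangle$. Let $\gamma$ be a path in $X$ with ends in open triangles. If $\gamma$ is transverse to the edges, its \emph{word} is the sequence $i_1\cdots i_\ell$ of labels that it crosses. We set
\[
u(\gamma)=s_{i_1}\cdots s_{i_\ell}\in U,
\]
and let $s(\gamma)$ be the image of $u(\gamma)$ in $W(m)$. Since $X$ deformation retracts onto the dual graph of the triangulation, a homotopy in $X$ keeping the ends in their triangles changes the word only by inserting and deleting pairs $ii$. So $u(\gamma)$ and $s(\gamma)$ are homotopy invariants, and are thereby defined for non-transverse paths too. For a path that ends at lattice points, we first remove its two short tips.

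\begin{definition}[\cite{LL2}]\label{def-rr}
An \emph{admissible curve} is a path from $0$ to a lattice point that otherwise lies in $X$, is transverse to the edges, and begins and ends with short segments traversed in the direction $(1,1)$. A \emph{rigid reflection} of $W(m)$ is an element $s(\eta)$, where $\eta$ is an admissible curve whose word is a palindrome of odd length and whose projection to $\Sigma$ is a simple loop.
\end{definition}

For coprime $a,b>0$, let $s([a,b])$ be the value of $s$ on the segment from $0$ to $(a,b)$. This segment projects to a simple loop and is symmetric about its midpoint, which lies on an edge. Bending its tips into the direction $(1,1)$ shows that $s([a,b])$ is a rigid reflection.

\begin{example}
We have $s([1,1])=s_2$, $s([3,2])=s_2s_3s_2s_1s_2s_3s_2$ and $s([m,1])=(s_2s_3)^{m-1}s_2=s_3$.
\end{example}

Let $Q(a,b)=a^2+b^2-mab$. A nonzero $[a,b]\in\Z^2$ is a root of $\mathcal H(m)$ exactly when $Q(a,b)\le1$ \cite[Proposition 5.10]{Kac}. Hence the set of reduced positive roots is
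\[
\Delta=\{[a,b]\ :\ a,b>0,\ \gcd(a,b)=1,\ Q(a,b)\le 1\},
\]
and Theorem \ref{thm-in} takes the following form.

\begin{thm}\label{thm-main}
For every $m\ge2$, the map $[a,b]\mapsto s([a,b])$ sends $\Delta$ onto the set of rigid reflections of $W(m)$.
\end{thm}

\section{Proof}\label{proof}

We define elements $r_k(a,b)$ by attaching spirals to a segment. Lemma \ref{lem-shear} gives two identities between them. From these alone, Lemma \ref{lem-turn} and Proposition \ref{prop-root} show that every $r_k(a,b)$ comes from $\Delta$. Lemma \ref{lem-straight} checks that every rigid reflection is some $r_k(a,b)$.

\medskip

Let $k\in\Z$, and let $a,b$ be coprime integers with $a>0$; the sign of $b$ is arbitrary. Let $v$ be the vector $(a,b)$ rotated through $k\pi/2$. It points in the direction
\[
\theta=k\pi/2+\arctan(b/a),
\]
where $\theta$ is a real number, not a class modulo $2\pi$. Define a path $\gamma_k(a,b)$ in $X$ as follows. Its first half runs along the circle of radius $1/4$ about $0$ while the angle moves from $\pi/4$ to $\theta$, and then goes straight to $v/2$. Its second half is the image of the first under $p\mapsto v-p$, traversed backwards. (See Figure \ref{fig}.) Put
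\[
r_k(a,b)=s(\gamma_k(a,b))\in W(m).
\]
If $k=0$ and $b>0$, the two circular arcs meet no edge, so $r_0(a,b)=s([a,b])$.

\begin{lem}\label{lem-shear}
We have
\begin{align}
r_k(a,-b)&=r_{k-1}(b,a)\qquad\text{if } b>0, \label{eq-turn}\\
r_k(a,b+ma)&=r_k(a,b). \label{eq-shear}
\end{align}
\end{lem}

\begin{proof}
The two paths in \eqref{eq-turn} coincide, as $\arctan(b/a)+\arctan(a/b)=\pi/2$.

For \eqref{eq-shear}, rotate the coordinate axes through $k\pi/2$, so that the two paths lead to $(a,b)$ and $(a,b+ma)$. In the new coordinates, call the lines $x\in\Z$ \emph{walls}. All walls have the same label. The open strip between two adjacent walls is a row of triangles, separated by edges labeled alternately $2$ and $i$, where $i=1$ for even $k$ and $i=3$ for odd $k$. The strip is a convex subset of $X$, so the value of $s$ on a path inside it depends only on the first and last triangles. Moving either end by $(0,m)$ takes it across $2m$ edges, whose product is $(s_2s_i)^{\pm m}=e$. Thus the value depends only on the two ends modulo $(0,m)$.

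Now cut both paths at the walls. Their angles $\theta$ both differ from $k\pi/2$ by less than $\pi/2$, so their initial arcs cross the wall $x=0$ at the same sequence of points. By symmetry, their final arcs cross the wall $x=a$, and end, at points differing by $(0,ma)$. Their straight parts cross the wall $x=j$, for $0<j<a$, at the heights $jb/a$ and $jb/a+jm$. So the two paths visit the same strips in the same order, and corresponding pieces have the same ends modulo $(0,m)$. Multiplying the contributions of the pieces and the walls gives \eqref{eq-shear}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\clip (-1.6,-0.4) rectangle (5.6,2.4);
\draw[help lines] (-2,-1) grid (6,3);
\foreach \n in {-2,...,8} {\draw[help lines] (\n+1,-1)--(\n-3,3);}
\foreach \h in {0,1,2} {\draw[thick] (-2,\h)--(6,\h);}
\draw[very thick,red] (45:0.25) arc (45:116.57:0.25) -- (-0.888,1.776) arc (296.57:225:0.25);
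\draw[very thick,blue] (45:0.25) arc (45:21.8:0.25) -- (4.768,1.907) arc (201.8:225:0.25);
\fill (0,0) circle (0.04) (-1,2) circle (0.04) (5,2) circle (0.04);
\node[below left] at (0,0) {\scriptsize $0$};
\end{tikzpicture}
\caption{The paths $\gamma_1(2,1)$ (left) and $\gamma_1(2,-5)=\gamma_0(5,2)$ (right), with the walls in bold. In each strip they read $s_3$ and $s_2s_3s_2s_3s_2$, which are equal in $W(3)$.}
\label{fig}
\end{figure}

\begin{lem}\label{lem-turn}
The set $R_k=\{r_k(a,b):[a,b]\in\Delta\}$ is independent of $k\in\Z$.
\end{lem}

\begin{proof}
The set $\Delta'=\Delta\cup\{[1,0]\}$ consists of all coprime pairs with $a>0$ and $Q(a,b)\le1$. The involution $[a,b]\mapsto[a,ma-b]$ preserves $Q$, so it permutes $\Delta'$. By \eqref{eq-shear},
\[
\{r_k(a,b):[a,b]\in\Delta'\}=\{r_k(a,-b):[a,b]\in\Delta'\}.
\]
We may replace $\Delta'$ by $\Delta$ on both sides, because $r_k(1,0)=r_k(1,\pm m)$ and $[1,m]\in\Delta$. The left side is then $R_k$, and the right side is $R_{k-1}$ by \eqref{eq-turn}.
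\end{proof}

\begin{prop}\label{prop-root}
Every element $r_k(a,b)$ belongs to $R_0=s(\Delta)$.
\end{prop}

\begin{proof}
Among all expressions $w=r_k(a,b)$ of the given element, with $k$ allowed to vary, choose one with $a$ minimal. By \eqref{eq-shear} we may assume $0<b\le ma$. If $b=ma$, then $[a,b]=[1,m]\in\Delta$. Otherwise Lemma \ref{lem-shear} gives
\[
w=r_{k+1}(b,-a)\qquad\text{and}\qquad w=r_k(a,b-ma)=r_{k-1}(ma-b,a).
\]
By minimality, $b\ge a$ and $ma-b\ge a$. Therefore
\[
Q(a,b)=a^2-b(ma-b)\le0,
\]
and again $[a,b]\in\Delta$. Hence $w\in R_k$, and $R_k=R_0$ by Lemma \ref{lem-turn}.
\end{proof}

\begin{example}
Take $m=3$ and the pair $[1789,683]$ of \cite[Example 3.9]{LL2}, which is not a root. Using the two identities to lower the first entry, we find
\[
r_0(1789,683)=r_1(683,260)=r_2(260,97)=r_3(97,31)=r_4(31,-4)=r_3(4,7).
\]
Now $[4,7]\in\Delta$, and unwinding as in Lemma \ref{lem-turn} gives
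\[
r_3(4,7)=r_2(5,4)=r_1(11,5)=r_0(28,11).
\]
So $s([1789,683])=s([28,11])$, in agreement with \cite{LL2}.
\end{example}

For the last lemma we recall the classification of arcs on the once-punctured torus \cite[Proposition 4.1]{Re}: \emph{a simple loop in $\Sigma$ based at $0$ either bounds a disc or is isotopic, relative to $0$, to the projection of a segment from $0$ to a primitive vector of $\Z^2$.}

\begin{lem}\label{lem-straight}
Every rigid reflection of $W(m)$ has the form $r_k(a,b)$.
\end{lem}

\begin{proof}
Let $\eta$ be as in Definition \ref{def-rr}. Its word is a palindrome, so $u(\eta)^2=e$. A small counterclockwise semicircle about a lattice point, starting at the angle $\pi/4$ or $5\pi/4$, reads $c=s_3s_2s_1$, which has infinite order in $U$. If the projection of $\eta$ bounded a disc, then $\eta$ could be shrunk into a small neighborhood of $0$, still leaving at the angle $\pi/4$ and returning at the angle $5\pi/4$. Then $u(\eta)$ would be an odd power of $c$, which is impossible.

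So $\eta$ can be deformed, with fixed ends and interior in $X$, to the segment from $0$ to a primitive vector $v$. By compactness, sufficiently short tips stay near $0$ and $v$ during the deformation, though they may turn about these points. Thus $\eta$ without its tips is homotopic in $X$ to a path that winds about $0$ from the angle $\pi/4$ to some angle $\theta$, follows the segment, and then winds about $v$. Write $\theta=k\pi/2+\arctan(b/a)$ with $a>0$ and $\gcd(a,b)=1$. Up to homotopy, this path is $\gamma_k(a,b)$ followed by a number of full turns about $v$. Hence
\[
u(\eta)=g\,c^{2j},\qquad\text{where } g=u(\gamma_k(a,b))\text{ and } j\in\Z .
\]

The half turn $p\mapsto v-p$ reverses $\gamma_k(a,b)$, so $g^2=e$. Together with $u(\eta)^2=e$, this gives $gc^{2j}g^{-1}=c^{-2j}$. In a free product, conjugate cyclically reduced words of length greater than $1$ are cyclic permutations of each other \cite[Theorem IV.1.4]{LS}. For $n>0$, the word $(123)^n$ is not a cyclic permutation of $(321)^n$. Therefore $j=0$ and $s(\eta)=r_k(a,b)$.
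\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We saw in Section \ref{rigid} that the elements of $s(\Delta)$ are rigid reflections. Conversely, a rigid reflection equals some $r_k(a,b)$ by Lemma \ref{lem-straight}, and so lies in $s(\Delta)$ by Proposition \ref{prop-root}.
\end{proof}

\begin{thebibliography}{LL2}

\bibitem[FT]{FT} A. Felikson and P. Tumarkin, \emph{Acyclic cluster algebras, reflection groups, and curves on a punctured disc}, Adv. Math. \textbf{340} (2018), 855--882.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[LL1]{LL1} K.-H. Lee and K. Lee, \emph{A correspondence between rigid modules over path algebras and simple curves on Riemann surfaces}, Exp. Math. \textbf{30} (2021), 315--331.

\bibitem[LL2]{LL2} K.-H. Lee and K. Lee, \emph{Rigid reflections and Kac--Moody algebras}, Sci. China Math. \textbf{62} (2019), 1317--1330. Statement numbers refer to arXiv:1803.05373.

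\bibitem[LY]{LY} K.-H. Lee and J. Yu, \emph{Rigid reflections of rank 3 Coxeter groups and reduced roots of rank 2 Kac--Moody algebras}, arXiv:2103.02836.

\bibitem[LS]{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Ng]{Ng} S. D. Nguyen, \emph{A proof of Lee-Lee's conjecture about geometry of rigid modules}, arXiv:2102.11827.

\bibitem[Re]{Re} N. Reading, \emph{Universal geometric coefficients for the once-punctured torus}, S\'em. Lothar. Combin. \textbf{71}, Art. B71e; arXiv:1212.1351.

\end{thebibliography}

\end{document}
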